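# A short proof of the existence of quasi-periodic vortex patches near annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassainia, Hmidi and Roulley proved that the planar Euler equations have quasi-periodic vortex patch solutions near most annuli. We give a short, self-contained proof of their theorem. It is a single Newton iteration on Fourier series, in a parametrization of the boundary in which fluid particles move at constant speed. The solutions obtained are real analytic.

## 1. Statement and background

A vortex patch is a weak solution $\boldsymbol\omega=\mathbf 1_{D_t}$ of
$$\partial_t\boldsymbol\omega+\mathbf v\cdot\nabla\boldsymbol\omega=0,\qquad \mathbf v=\nabla^\perp\psi,\qquad \psi=\tfrac1{2\pi}\log|\cdot|*\boldsymbol\omega .$$

Put $\kappa(b)=(1-b^2)/2$. Fix $0<b_*<b^*<1$ and a positive integer $\mathtt m$ with
$$\mathtt m\,\kappa(b^*)-1>(b^*)^{\mathtt m}.\tag{1}$$
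This is the condition $\mathtt m\ge\mathtt m^*$ of [HHR], and it forces $\mathtt m\ge3$. For $j\ge \mathtt m$, $k\in\{1,2\}$ and $b\in[0,b^*]$, set
$$\mu_{j,k}=\frac{j\kappa-(-1)^k\sqrt{(j\kappa-1)^2-b^{2j}}}2,\qquad a_j=\frac{b^j}{j\kappa-1+\sqrt{(j\kappa-1)^2-b^{2j}}},$$
$$Q_j=\frac1{\sqrt{1-a_j^2}}\begin{pmatrix}1&-a_j\\-a_j&1\end{pmatrix}.$$

Fix distinct positive multiples $j_1,\dots,j_d$ of $\mathtt m$, and $k_1,\dots,k_d\in\{1,2\}$. This amounts to choosing the disjoint sets $\mathbb S_k=\{j_i:k_i=k\}$ of [HHR]. Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\mathbb R^2$.

**Theorem.** *Let $\Omega\in\mathbb R$. There are $\varepsilon_0,C>0$ such that, for every $\mathtt a\in(0,\infty)^d$ with $\varepsilon:=|\mathtt a|\le\varepsilon_0$, there is a Cantor set $\mathcal C\subset(b_*,b^*)$ of measure at least $b^*-b_*-\varepsilon^{1/C}$ with the following property. For each $b\in\mathcal C$ there is a vortex patch*
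$$D_t=\Big\{R\,e^{\mathrm i(\theta-\Omega t)}:\ \sqrt{b^2+2r_2(t,\theta)}<R<\sqrt{1+2r_1(t,\theta)}\Big\},$$
$$\begin{pmatrix}r_1\\ r_2\end{pmatrix}(t,\theta)=\sum_{i=1}^d\mathtt a_i\cos(j_i\theta-\omega^{\rm pe}_it)\,Q_{j_i}\mathbf e_{k_i}+\mathtt p(\omega^{\rm pe}t,\theta).$$
*The vector $\omega^{\rm pe}\in\mathbb R^d$ is rationally independent, and*
$$|\omega_i^{\rm pe}-(\mu_{j_i,k_i}(b)+j_i\Omega)|\le\varepsilon^{1/2}.$$
*The function $\mathtt p:\mathbb T^{d+1}\to\mathbb R^2$ is real analytic, and*
$$\mathtt p(-\varphi,-\theta)=\mathtt p(\varphi,\theta)=\mathtt p(\varphi,\theta+\tfrac{2\pi}{\mathtt m}),\qquad \|\mathtt p\|_{H^s}\le C_s\,\varepsilon^{3/2}\quad\text{for all }s.$$
*Both $r_1$ and $r_2$ have zero mean in $\theta$.*

The numbers $\mu_{j,k}+j\Omega$ are the equilibrium frequencies $\Omega_{j,k}(b)$ of [HHR], so this contains [HHR, Theorem 1.1]. In the arXiv statement of that theorem the limit of the frequencies carries a minus sign, which corresponds to writing the phases as $j\theta+\omega t$.

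**Previous work.** In [HHR] the theorem is proved for $\Omega$ above a positive threshold, with $\mathtt p=o(|\mathtt a|)$ in one Sobolev space. I know of no other proof. That proof uses action-angle variables, a Berti–Bolle approximate inverse and tame estimates. Each step of its Nash–Moser iteration contains two further infinite iterations, one to straighten the transport operators and one to diagonalize the remainder. The same strategy is used near Kirchhoff ellipses [BHM] and in recent work on electron layers [FR]. Alazard and Shao [AS] replace such nested iterations by paradifferential calculus for a class of forced hyperbolic systems; their theorem does not cover vortex patches.

**What is new.** The contribution is the proof, which has one iteration and quotes no result from KAM theory or from [HHR]. Analyticity and the explicit error bounds are by-products. There are three main points.

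1. We solve for a parametrization in which boundary particles move at constant speed. The linearized equation is then triangular with constant transport coefficients, up to terms proportional to the current error. No change of variables is needed during the iteration.
2. The remaining variable part has an analytic kernel. One linear conjugation per Newton step is enough to remove it. The excited modes stay in a finite block of the normal form, so no Hamiltonian structure is needed.
3. A weight in the Fourier norm makes all estimates uniform in the ratios $\mathtt a_i/|\mathtt a|$. The frequencies are solved for at each step, and $b$ is the only parameter.

Several ingredients have known sources. The traveling-wave ansatz is that of [BFM]. Using an invariance to triangularize the linearized equation goes back to Moser and Zehnder; see [Z, LGJV]. A torus and its Floquet transformation are corrected simultaneously in [LV]. For analyticity of contour dynamics in Lagrangian variables, see [H] and the work of Serfati cited there. The compactness argument for transversality follows [R, BBM]. The diagonalization at the annulus, and the use of orders of vanishing at $b=0$, come from [HHR, BHM] and are reproved here.

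**Conventions.** Constants $C$ depend only on $b_*,b^*,\mathtt m,\Omega$ and the $(j_i,k_i)$, and $\varepsilon$ is small in terms of these data. We identify $\mathbb R^2$ with $\mathbb C$. We write $\int_{\mathbb T}=\frac1{2\pi}\int_0^{2\pi}$, and $\langle f\rangle$ for the mean of $f$ on $\mathbb T^d$. Products and quotients of pairs are componentwise.

## 2. The equation

Let $b_1=1$ and $b_2=b$. Let $z_k(t,\theta)$, $k=1,2$, be curves $C^1$-close to the circles $b_ke^{\mathrm i\theta}$. By Green's formula, the region between them generates the velocity
$$\mathbf v(z)=\sum_{k=1}^2(-1)^{k}\int_{\mathbb T}\log|z-z_{k}(t,\xi)|\;\partial_\xi z_{k}(t,\xi)\,d\xi .$$
We shall solve
$$\mathcal E_k:=(\partial_t+c_k\partial_\theta)z_k-\mathbf v(z_k)=0,\qquad k=1,2,\tag{2}$$
with unknown real constants $c_k$. Equation (2) says that each $t\mapsto z_k(t,\theta+c_kt)$ is a fluid trajectory. The region between the curves is then a vortex patch.

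Put $\vec\jmath=(j_1,\dots,j_d)$, and $j(\ell)=\vec\jmath\cdot\ell$ for $\ell\in\mathbb Z^d$. We look for
$$z_k(t,\theta)=e^{\mathrm i\theta}y_k(\varphi),\qquad \varphi=\theta\vec\jmath-\omega t,\tag{3}$$
where the profile $y_k:\mathbb T^d\to\mathbb C$ has **real Fourier coefficients**. Any function $f$ with real coefficients satisfies $\bar f(\varphi)=f(-\varphi)$. Its even and odd parts are therefore $f^{\rm ev}=\operatorname{Re}f$ and $f^{\rm odd}=\mathrm i\operatorname{Im}f$.

The unknown is $u=(y,c,\omega)$. Set
$$\mathsf D=-\mathrm i\nabla_\varphi,\qquad J=\vec\jmath\cdot\mathsf D,\qquad T_k=c_kJ-\omega\cdot\mathsf D,\qquad T=\operatorname{diag}(T_1,T_2),$$
$$p=(1+J)y,\qquad \Theta_{kk'}(\varphi,\xi)=\log\big|y_k(\varphi)-e^{\mathrm i\xi}y_{k'}(\varphi+\xi\vec\jmath)\big| .$$
Then $\partial_\theta z_k=\mathrm ie^{\mathrm i\theta}p_k$ and $\mathcal E_k=\mathrm ie^{\mathrm i\theta}F_k(u)$, where
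$$F_k(u)=c_kp_k-\omega\cdot\mathsf Dy_k-\sum_{k'}(-1)^{k'}\int_{\mathbb T}\Theta_{kk'}(\varphi,\xi)\,e^{\mathrm i\xi}p_{k'}(\varphi+\xi\vec\jmath)\,d\xi .$$
To fix the enclosed areas, we also impose $S_k(y):=\langle\bar y_kp_k\rangle-b_k^2=0$. The operator that will govern normal displacements is
$$(\mathcal L(u)\rho)_k=T_k\rho_k-J\sum_{k'}(-1)^{k'}\int_{\mathbb T}\Theta_{kk'}(\varphi,\xi)\,\rho_{k'}(\varphi+\xi\vec\jmath)\,d\xi .$$

For $m\neq0$, the power series of the logarithm gives
$$\int_{\mathbb T}\log|b_k-b_{k'}e^{\mathrm i\xi}|\,e^{\mathrm im\xi}d\xi=-\frac1{2|m|}\times\begin{cases}1,&k=k',\\ b^{|m|},&k\ne k'.\end{cases}\tag{4}$$
For $m=0$ the integral is $\log\max(b_k,b_{k'})$. Hence $F$ and $S$ vanish at the annulus $u^0=(y^0,c^0,\omega^0)$, where
$$y^0=(1,b),\qquad c^0=(\kappa,0),\qquad\omega^0_i=\mu_{j_i,k_i}.$$

### Norms

The parameter $b$ ranges over a finite union $G\subset[b_*,b^*]$ of disjoint nondegenerate compact intervals. All scalars, including $c_k$, $\omega_i$, Fourier coefficients and matrix entries, are real $C^q$ functions on $G$. They carry the algebra norm
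$$|f|=\sum_{s\le q}\frac1{s!}\sup_G|\partial_b^sf| .$$
The integer $q$ is fixed in Lemma 3 and depends only on the data. Put
$$|\ell|=\sum_ij_i|\ell_i|,\qquad W(\ell)=\prod_i(\varepsilon/\mathtt a_i)^{|\ell_i|}.$$
Then $|j(\ell)|\le|\ell|$, and $W\ge1$ is submultiplicative. Fix $\sigma_0\in(0,1)$ with $b^*e^{2\sigma_0}<1$. For $0\le\sigma\le2\sigma_0$, define
$$\|f\|_\sigma=\sum_\ell|f_\ell|\,W(\ell)e^{\sigma|\ell|},\qquad \|f\|^+_\sigma=\sum_\ell(1+|\ell|)\,|f_\ell|\,W(\ell)e^{\sigma|\ell|}.$$
These are Banach algebra norms. For pairs we add the norms of the components, and we put $\|u\|_\sigma=\|y\|_\sigma^++|c|+|\omega|$. The purpose of $W$ is that $\mathtt a_i\cos\varphi_i$ has norm $\varepsilon e^{\sigma j_i}$, however small $\mathtt a_i/\varepsilon$ is.

Operators on pairs are matrices indexed by *sites* $x=(\ell,k)\in\mathbb Z^d\times\{1,2\}$. Let $\Lambda=\{\ell:j(\ell)=0\}$, and put
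$$\Delta(x,x')=\max\big(|\ell-\ell'|,|j(\ell')|\big),\qquad \|R\|_\sigma=\sup_{x'}\sum_x|R_{xx'}|\,W(\ell-\ell')e^{\sigma\Delta(x,x')}.$$
Let $\mathcal M_\sigma$ be the space of matrices of finite norm such that:

- $R_{xx'}$ is unchanged when $\ell$ and $\ell'$ are translated by the same element of $\Lambda$;
- the rows with $j(\ell)=0$ vanish.

Since $\Delta(x,x'')\le|\ell-\ell'|+\Delta(x',x'')$, this is a Banach algebra. Also $\|Rf\|_\sigma\le\|R\|_\sigma\|f\|_\sigma$. We call an operator *even* or *odd* if it commutes or anticommutes with the reflection $\ell\mapsto-\ell$. The operators $J$, $T$ and $\mathcal L$ are odd.

We use two elementary facts when lowering $\sigma$ to $\sigma-\delta$:

- multiplying coefficients by $1+|\ell|$, or entries by $\Delta$, costs a factor $C/\delta$;
- restricting to $|\ell|>N$, or to $\Delta>N$, gains a factor $e^{-N\delta}$.

Let $\hat T$ be defined like $T$, with coefficients $\hat c,\hat\omega$. Since $|j(\ell)|\le2\Delta(x,x')$, the first fact gives
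$$\|JR\|_{\sigma-\delta}\le C\delta^{-1}\|R\|_\sigma,\qquad\|[\hat T,R]\|_{\sigma-\delta}\le C\delta^{-1}(|\hat c|+|\hat\omega|)\|R\|_\sigma .\tag{5}$$

**Lemma 1.** *On a ball $\|u-u^0\|_\sigma\le1/C$, the following hold uniformly in $\mathtt a$, $G$ and $\sigma$.*

*(a) We have $\|p^{\pm1}\|_\sigma\le C$. The map $y\mapsto F(y,c,\omega)$ is $C^2$ from $\|\cdot\|_\sigma^+$ to $\|\cdot\|_\sigma$, with first and second derivatives bounded by $C$.*

*(b) Let $u,\tilde u$ lie in the ball, with transport operators $T,\tilde T$. Let $\Phi^{\pm1}-I$ be even and bounded by $C$ in $\mathcal M_\sigma$. Then*
$$\Phi^{-1}\big(\mathcal L(\tilde u)-\mathcal L(u)\big)\Phi-(\tilde T-T)$$
*is an odd element of $\mathcal M_{\sigma-\delta}$, of norm at most $C\delta^{-1}\|\tilde u-u\|_\sigma$.*

*Proof.* The bound on $p^{\pm1}$ follows from a Neumann series, since $b\ge b_*$.

Consider kernels $K=\sum K_{\ell,m}e^{\mathrm i(\ell\cdot\varphi+m\xi)}$ with the Banach algebra norm
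$$\|K\|=\sum|K_{\ell,m}|\,W(\ell)e^{\sigma\max(|\ell|,|m|)}.$$
The operator $f\mapsto\int_{\mathbb T}K(\varphi,\xi)f(\varphi+\xi\vec\jmath)\,d\xi$ has entries $K_{\ell-\ell',-j(\ell')}$. It is therefore $\Lambda$-invariant, with matrix norm at most $\|K\|$.

Write $y=y^0+v$. Then
$$\Theta_{kk'}=\log|b_k-b_{k'}e^{\mathrm i\xi}|+\operatorname{Re}\log(1+U_{kk'}),\qquad U_{kk'}=\frac{v_k(\varphi)-e^{\mathrm i\xi}v_{k'}(\varphi+\xi\vec\jmath)}{b_k-b_{k'}e^{\mathrm i\xi}} .$$
We claim that $\|U_{kk'}\|\le C\|v\|_\sigma^+$. If $k\ne k'$, the reciprocal of the denominator is a geometric series, which converges in norm because $b^*e^\sigma<1$. If $k=k'$, the mode $e^{\mathrm i\ell\cdot\varphi}$ of $v_k$ is multiplied by
$$\frac1{b_k}\cdot\frac{1-e^{\mathrm i(1+j(\ell))\xi}}{1-e^{\mathrm i\xi}} .$$
The last quotient is a sum of at most $1+|\ell|$ terms $\pm e^{\mathrm im\xi}$ with $|m|\le|\ell|$. This proves the claim.

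Thus $\operatorname{Re}\log(1+U_{kk'})$ is an even kernel given by a convergent power series in $v$. The first term of $\Theta_{kk'}$ is independent of $y$, and gives bounded Fourier multipliers by (4). This proves (a).

It also shows that $\mathcal L(\tilde u)-\mathcal L(u)=\hat T+JR$, where $\hat T=\tilde T-T$, and $R$ is even and $\Lambda$-invariant with $\|R\|_\sigma\le C\|\tilde y-y\|_\sigma^+$. The operator in (b) equals $\Phi^{-1}([\hat T,\Phi-I]+JR\Phi)$, so (5) applies. ∎

## 3. The linearization

We write $dF$ for the derivative of $F$ with respect to $y$.

**Lemma 2.** *For every $h$ and every odd $\tau$,*
$$(\bar p\,dF[h])^{\rm odd}=\mathcal L\,(\bar ph)^{\rm ev}-\big(\bar h\,(1+J)F\big)^{\rm odd},\tag{6}$$
$$dF[\tau p]=p\,T\tau+\tau\,(1+J)F.\tag{7}$$

*Proof.* Fix $b$. The proof of Lemma 1 also works with $\sigma=0$ and $W=1$, so we may differentiate along any smooth family of smooth profiles. We compute with the curves (3), adding an arbitrary constant phase to $\varphi$. A dot denotes the variation, and we drop the index $k$.

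Put $\zeta\wedge\zeta'=\operatorname{Im}(\bar\zeta\zeta')$. Since $\mathbf v\wedge\zeta=-\nabla\psi\cdot\zeta$,
$$\mathcal E\wedge z_\theta=z_t\wedge z_\theta+\partial_\theta[\psi(z)].\tag{8}$$
Let $\dot z=e^{\mathrm i\theta}h$ and $\rho=\dot z\wedge z_\theta=(\bar ph)^{\rm ev}$. Then $\rho\,d\theta$ is the outward normal displacement times the arc length element. So the variation of $\psi$ at a fixed point $\zeta$ is the continuous function
$$\dot\psi(\zeta)=-\sum_{k'}(-1)^{k'}\int_{\mathbb T}\log|\zeta-z_{k'}(\xi)|\,\rho_{k'}(\xi)\,d\xi .$$

The variation of $z_t\wedge z_\theta$ is $\rho_t+\partial_\theta(z_t\wedge\dot z)$. The variation of $\psi(z)$ is $\dot\psi(z)-\mathbf v\wedge\dot z$. Since $z_t-\mathbf v=\mathcal E-cz_\theta$, varying (8) gives
$$\dot{\mathcal E}\wedge z_\theta+\mathcal E\wedge\dot z_\theta=\rho_t+\partial_\theta\big[c\rho+\mathcal E\wedge\dot z+\dot\psi(z)\big].$$
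That is,
$$\dot{\mathcal E}\wedge z_\theta=(\partial_t+c\partial_\theta)\rho+\partial_\theta[\dot\psi(z)]+\mathcal E_\theta\wedge\dot z=\mathrm i\mathcal L\rho+\mathcal E_\theta\wedge\dot z .$$
Here $\dot{\mathcal E}\wedge z_\theta=-\operatorname{Im}(\bar p\,dF[h])$ and $\mathcal E_\theta\wedge\dot z=\operatorname{Im}(\bar h(1+J)F)$. Multiplying by $-\mathrm i$ gives (6).

For (7), note that $\tilde\tau=-\mathrm i\tau$ is real valued. The reparametrized curves $z(t,\theta+s\tilde\tau)$ have variation $e^{\mathrm i\theta}\tau p$ at $s=0$. They all bound the same region, so they generate the same velocity. Hence $\dot{\mathcal E}=z_\theta\,(\partial_t+c\partial_\theta)\tilde\tau+\tilde\tau\,\mathcal E_\theta$, which is (7). ∎

### Linear waves at the annulus

By (4), $\mathcal L(u^0)$ acts on a mode $\ell$ with $j=j(\ell)>0$ as
$$\begin{pmatrix}j\kappa-\frac12&\frac12b^j\\-\frac12b^j&\frac12\end{pmatrix}-\omega^0\cdot\ell .$$
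The displayed matrix has eigenvalues $\mu_{j,1},\mu_{j,2}$, and its eigenvectors are the columns of $Q_j$.

Put $\mu_{-j,k}=-\mu_{j,k}$, $\mu_{0,k}=0$, $Q_{-j}=Q_j$ and $Q_0=I$. Let $Q$ act as $Q_{j(\ell)}$ on the mode $\ell$. Then $\nu:=Q^{-1}\mathcal L(u^0)Q$ is diagonal, with entries
$$\nu_x=\mu_{j(\ell),k}-\omega^0\cdot\ell .$$

By (1), $b^j/(j\kappa-1)$ is bounded by a constant less than $1$, uniformly in $j\ge\mathtt m$ and $b\in[0,b^*]$. The same then holds for $a_j$. For $j>0$ the explicit formulas give
$$\mu_{j,1}=j\kappa-\mu_{j,2},\qquad\mu_{j,2}=\tfrac12+\tfrac12a_jb^j,\qquad|\partial_b^sa_j(b)|\le C_sj^s(b^*)^j.\tag{9}$$
In particular $\mu_{j,1}\ge\mu_{j,2}\ge\frac12$, and $Q^{\pm1}-I$ are even and bounded in $\mathcal M_{2\sigma_0}$.

Let
$$w^0=\sum_i\mathtt a_i\cos\varphi_i\;\mathbf e_{k_i},\qquad\rho^0=Qw^0,$$
so that $\mathcal L(u^0)\rho^0=0$. By (6), $g^0=dF(u^0)[\rho^0/y^0]$ is even. Since $y^0$ is constant, $g^0$ contains only the modes $\pm e_i$, where $e_i$ is the standard basis of $\mathbb Z^d$.

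Let $T^0$ be the transport operator of $u^0$. On these modes its entries have modulus $\mu_{j_i,1}$ or $\mu_{j_i,2}$, so it is invertible there. Put
$$h^0=\rho^0/y^0-(T^0)^{-1}g^0 .$$
The last term is odd, and (7) gives
$$dF(u^0)[h^0]=0,\qquad(y^0h^0)^{\rm ev}=\rho^0,\qquad\langle h^0\rangle=0,\qquad\|h^0\|^+_{2\sigma_0}\le C\varepsilon .\tag{10}$$

## 4. Small divisors

Let
$$Z=\{(0,1),(0,2)\}\cup\{(\pm e_i,k_i):1\le i\le d\}.$$
The translates $Z+\lambda$, $\lambda\in\Lambda$, are disjoint, and $\nu=-\omega^0\cdot\lambda$ on $Z+\lambda$. We partition the sites into *blocks*: these translates, and a singleton for each remaining site.

Put $c_3=c_3^0=-\Omega$ and $T_3=c_3J-\omega\cdot\mathsf D$. This third operator serves only to make $\omega^{\rm pe}$ rationally independent. A *divisor* is a function $f(b)$ of one of two types, with an associated *height* $H$:

1. $f=c_k^0j(\ell)-\omega^0\cdot\ell$, where $\ell\ne0$ and $k\in\{1,2,3\}$. Its height is $H=|\ell|$.
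2. $f=\nu_x-\nu_{x'}$, where $x,x'$ lie in different blocks. Its height is $H=1+|\ell-\ell'|+\mathbf 1_{k\ne k'}|j(\ell')|$.

**Lemma 3.** *There are $q$ and $C$ such that, for every divisor $f$ and every integer $1\le n\le(2d+2)^2$, the function $g=(f/H)^n$ satisfies*
$$\|g\|_{C^q}\le C,\qquad\max_{0\le s<q}|\partial_b^sg(b)|\ge1/C\quad\text{on }[b_*,b^*].$$

*Proof.* The function $a_jb^j$ vanishes at $b=0$ to order exactly $2j\ge6$. By (9), the analytic functions $1$, $\kappa$ and $\mu_{j,2}$ $(j\ge\mathtt m)$ are therefore linearly independent. Since the $j_i$ are distinct, so are $1,\kappa,\omega^0_1,\dots,\omega^0_d$.

*No divisor vanishes identically.* This is now clear for type 1. For type 2, call $\mu_{j,k}$ *excited* if $(j,k)$ is one of the $(j_i,k_i)$. Collect terms to write
$$\nu_x-\nu_{x'}=\sum_{j>0}(n_{j,1}\mu_{j,1}+n_{j,2}\mu_{j,2}),\qquad n_{j,k}\in\mathbb Z .$$
The coefficients of the unexcited frequencies have total absolute value at most $2$.

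Suppose the sum vanishes identically. By (9), $n_{j,1}=n_{j,2}$ for all $j$, and $\sum jn_{j,1}=0$. For each $j$, at least one of the two frequencies is unexcited, so $\sum|n_{j,1}|\le2$. These conditions force all $n_{j,k}=0$.

If one of $x,x'$ is a singleton block, it contributes an unexcited frequency, which the other site must cancel. Then $k=k'$ and $j(\ell)=j(\ell')$, and hence $\ell=\ell'$. Otherwise $x\in Z+\lambda$ and $x'\in Z+\lambda'$ with $\omega^0\cdot(\lambda-\lambda')\equiv0$, so $\lambda=\lambda'$. In both cases $x$ and $x'$ lie in the same block.

*Every sequence of functions $f/H$ has a subsequence converging in $C^\infty$ to a nonzero analytic function.* For type 1, take a subsequence along which $\ell/|\ell|$ converges. For type 2, (9) gives
$$f=m\kappa-\omega^0\cdot(\ell-\ell')+O(1)\quad\text{in every }C^s,\qquad m=\mathbf 1_{k=1}j(\ell)-\mathbf 1_{k'=1}j(\ell').$$
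Moreover $1+|m|+|\ell-\ell'|$ is comparable to $H$. If $H\to\infty$, a subsequence of $f/H$ therefore converges to a nontrivial combination of $\kappa$ and the $\omega_i^0$.

If $H$ is bounded, we may assume that $H$, $k$, $k'$ and $\ell-\ell'$ are constant. We may also assume that either $j(\ell')$ is constant or $|j(\ell')|\to\infty$. In the first case $f$ is a fixed divisor, hence nonzero. In the second case $k=k'$, so $\ell\ne\ell'$. Then (9) shows that $f$ converges to the type 1 divisor $c_k^0j(\ell-\ell')-\omega^0\cdot(\ell-\ell')$.

*Conclusion.* Compactness gives the upper bound for every $q$. If the lower bound failed for all $q$ and $C$, a power of one of the limit functions would have a zero of infinite order. This is impossible for a nonzero analytic function. ∎

Our normal forms are the operators
$$\mathcal N=\nu+(T-T^0)+A,\qquad A\in\mathcal M_\sigma\text{ odd and block diagonal}.\tag{11}$$
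Given $N\ge1$, a block $\alpha\neq Z$ is *low* if it contains a site with $|\ell|\le N$. A pair of distinct blocks $\alpha,\beta$ is *low* if $\Delta(x,x')\le N$ for some $x\in\alpha$ and $x'\in\beta$. Both notions are invariant under $\ell\mapsto-\ell$.

**Lemma 4.** *Suppose that $G$ has at most $m$ components, and that $|c-c^0|$, $|\omega-\omega^0|$ and $\|A\|_\sigma$ are at most $\sqrt\varepsilon$. Let $0<\gamma\le1/C$. There is $G_+\subset G$, with at most $CN^{d+1}m$ components and*
$$\operatorname{meas}(G\setminus G_+)\le CN^{d+1}m\,\gamma^{1/q},$$
*on which the following maps have inverses bounded by $C\gamma^{-q-1}$, in every norm $\|\cdot\|_{\sigma'}$ with $\sigma'\le\sigma$:*

*(i) $T_1,T_2,T_3$, on series supported in $0<|\ell|\le N$;*

*(ii) $\mathcal N$, on vectors supported in the low blocks;*

*(iii) $X\mapsto[\mathcal N,X]$, on elements of $\mathcal M_{\sigma'}$ supported in the low pairs.*

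*These maps reverse parity, and hence so do their inverses.*

*Proof.* Each map splits into matrices $M$ of size $n\le(2d+2)^2$, one for each mode, block or pair of blocks. In (iii), we let $M$ act on all $\alpha\times\beta$ matrices. It preserves the vanishing of the rows with $j(\ell)=0$, so its inverse does too.

Pairs that differ by a translation in $\Lambda$ give the same $M$, because such a translation changes $\mathcal N$ by a scalar. Modulo $\Lambda$, a pair of sites is determined by $k$, $k'$, $\ell-\ell'$ and $j(\ell')$. So there are at most $CN^{d+1}$ matrices $M$ to consider.

Write $M$ in the basis of elementary vectors or matrices, each rescaled to have $\|\cdot\|_{\sigma'}$-norm $1$. The rescaling is independent of $b$, and changes neither determinants nor diagonal matrices. The three terms of (11) contribute as follows:

- $\nu$ contributes $fI$ for a divisor $f$ of some height $H$ (in case (ii), take $x'=(0,1)$);
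- $T-T^0$ contributes a diagonal matrix with entries $O(\sqrt\varepsilon H)$;
- $A$ contributes entries $O(\sqrt\varepsilon)$, by the algebra property of the norms.

Thus $M/H$ has bounded entries, and
$$g:=\det(M/H)=(f/H)^n+O(\sqrt\varepsilon)\quad\text{in }C^q(G).$$

By Lemma 3, each component of $G$ can be cut into at most $C$ intervals, on each of which $|\partial_b^sg(b)|\ge1/C$ for one fixed $s<q$. Consider the set $\{b:|g(b)|<\gamma\}$ in such an interval. If $s=0$, it is empty. If $s\ge1$, Rolle's theorem gives at most $2s$ solutions of $|g(b)|=\gamma$, so the set consists of at most $C$ intervals. If one of them has length $l$, the $s$-th finite difference of $g$ with step $l/s$ gives $(l/s)^s/C\le2^s\gamma$. Hence $l\le C\gamma^{1/q}$.

Remove these sets for all $M$, and discard isolated points. This defines $G_+$. Cramer's rule bounds the entries of $M^{-1}$ by $C\gamma^{-q-1}$ in $C^q(G_+)$. Since the blocks have bounded size, summing over blocks gives the stated bounds. ∎

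## 5. The Newton step

A *state* of width $\sigma$ on $G$ is a tuple $(y,c,\omega,\Phi,A)$, where $\|y\|_\sigma^+<\infty$, $\Phi\in I+\mathcal M_\sigma$ is even, and $A$ is as in (11). The *distance* between two states is
$$\varepsilon^{-1}\|y-\tilde y\|_\sigma^++|c-\tilde c|+|\omega-\tilde\omega|+\|\Phi-\tilde\Phi\|_\sigma+\|A-\tilde A\|_\sigma .$$
The *initial state* is $(y^0+h^0,c^0,\omega^0,Q,0)$. A state is *admissible* if it is within distance $\sqrt\varepsilon$ of the initial state. Lemmas 1 and 4 then apply, and $\|\Phi^{-1}-Q^{-1}\|_\sigma\le C\sqrt\varepsilon$.

With $\mathcal N$ as in (11), the *error* of a state is
$$\varepsilon^{-1}\big(\|F(u)\|_\sigma+|S(y)|\big)+\|P\|_\sigma,\qquad P:=\Phi^{-1}\mathcal L(u)\Phi-\mathcal N .$$
A bound on the error includes the assertion that $P\in\mathcal M_\sigma$.

For the initial state, (10) and Lemma 1(a) show that $F$ and $S$ are $O(\varepsilon^2)$. Lemma 1(b), with $\sigma=2\sigma_0$ and $\delta=\sigma_0$, gives $\|P\|_{\sigma_0}\le C\varepsilon$. So the initial error at width $\sigma_0$ is at most $C\varepsilon\le\varepsilon^{3/4}$.

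**Proposition 5.** *Take an admissible state of width $\sigma\le\sigma_0$ with error at most $\eta\le\varepsilon^{3/4}$. Let*
$$\eta^{1/80}\le\delta\le\sigma/8,\qquad N=\delta^{-1}\log(1/\eta),\qquad\gamma^{q+1}=\eta^{1/20}.$$
*On the set $G_+$ of Lemma 4 there is a state of width $\sigma-4\delta$, within distance $\eta^{3/4}$ of the given one, with error at most $\eta^{3/2}$.*

*Proof.* Put $\Gamma=\delta^{-1}\gamma^{-q-1}\le\eta^{-1/16}$, and note that $e^{-N\delta}=\eta$. We first construct $u_+=(y+h,c+\hat c,\omega+\hat\omega)$, with $h=\rho/\bar p+\tau p$, where $\rho$ is even and $\tau$ is odd.

**Step 1: the frequency.** Put
$$B\hat\omega=\Phi^{-1}(\bar p\;\hat\omega\cdot\mathsf Dy)^{\rm odd},\qquad f=\Phi^{-1}(\bar pF)^{\rm odd}-B\hat\omega .$$
Admissibility gives $p=y^0+O(\varepsilon)$ and $\mathsf Dy=\mathsf Dh^0+O(\varepsilon^{3/2})$. By (10), $(y^0\mathsf Dh^0)^{\rm odd}=\mathsf D\rho^0=Q\,\mathsf Dw^0$. Therefore
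$$\|B\hat\omega-\hat\omega\cdot\mathsf Dw^0\|_\sigma\le C\varepsilon^{3/2}|\hat\omega| .$$

The vectors $\mathsf D_iw^0=\mathrm i\,\mathtt a_i\sin\varphi_i\,\mathbf e_{k_i}$ form a basis of the odd vectors supported in $Z$. They have disjoint supports and norms $\varepsilon e^{\sigma j_i}$. Let $\Pi_Z$ denote restriction to $Z$. By a Neumann series, $\Pi_ZB$ is an isomorphism onto this space, with inverse bounded by $C/\varepsilon$.

Let $w_Z$ be the constant pair $-S(y)/2$. Then $\mathcal Nw_Z=Aw_Z$ is odd and supported in $Z$. So we can choose $\hat\omega$ such that
$$\Pi_Zf+\mathcal Nw_Z=0 .$$
This choice satisfies $|\hat\omega|\le C\eta$ and $\|f\|_\sigma\le C\varepsilon\eta$.

**Step 2: the normal displacement.** Split $f=\Pi_Zf+f_{\rm low}+f_{\rm high}$, where $f_{\rm low}$ is the part in the low blocks. Using Lemma 4(ii), put
$$w=w_Z-\mathcal N^{-1}f_{\rm low},\qquad\rho=\Phi w .$$
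Both are even, with $\|\cdot\|_\sigma$-norm at most $C\gamma^{-q-1}\varepsilon\eta$. Moreover $f+\mathcal Nw=f_{\rm high}$, and $\|f_{\rm high}\|_{\sigma-\delta}\le C\varepsilon\eta^2$. The rows of $\Phi-I$ with $\ell=0$ vanish, so
$$\langle\rho\rangle=\langle w\rangle=-S(y)/2.\tag{12}$$

Put $g=F-\hat\omega\cdot\mathsf Dy+dF[\rho/\bar p]$. By Lemma 1(a), $\|g\|_{\sigma-\delta}\le C\Gamma\varepsilon\eta$. By (6) and the identity $\mathcal L\Phi=\Phi(\mathcal N+P)$,
$$(\bar pg)^{\rm odd}=\Phi(f_{\rm high}+Pw)-\big((\rho/p)(1+J)F\big)^{\rm odd}.$$
Dividing by the even function $p\bar p$ gives
$$\|(g/p)^{\rm odd}\|_{\sigma-\delta}\le C\Gamma\varepsilon\eta^2.\tag{13}$$

**Step 3: the tangential displacement.** Let $\hat c=-\langle g/p\rangle$. By Lemma 4(i), there is an odd $\tau$, supported in $0<|\ell|\le N$, such that $T\tau+\hat c+(g/p)^{\rm ev}$ has only modes $|\ell|>N$. With (13), we obtain
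$$|\hat c|+\|h\|^+_{\sigma-2\delta}\le C\Gamma^2\varepsilon\eta,\qquad\|g+p(T\tau+\hat c)\|_{\sigma-2\delta}\le C\Gamma\varepsilon\eta^2 .$$

The map $F$ is affine in $(c,\omega)$. So Taylor's formula and (7) give, at width $\sigma-2\delta$,
$$F(u_+)=g+p(T\tau+\hat c)+\tau(1+J)F+O\Big(\|h\|^+\big(\|h\|^++|\hat c|+|\hat\omega|\big)\Big).$$
Also $S(y+h)=S(y)+2\langle\bar ph\rangle+\langle\bar h(1+J)h\rangle$. Since $\langle\bar ph\rangle=\langle\rho\rangle$, the first two terms cancel by (12). Hence
$$\|F(u_+)\|_{\sigma-2\delta}+|S(y+h)|\le C\Gamma^4\varepsilon\eta^2.\tag{14}$$

**Step 4: the normal form.** Let $\hat T$ be the change in $T$. By Lemma 1(b),
$$\Phi^{-1}\mathcal L(u_+)\Phi=\mathcal N+\hat T+R,\qquad\|R\|_{\sigma-3\delta}\le C\delta^{-1}\Gamma^2\eta,$$
with $R\in\mathcal M_{\sigma-3\delta}$ odd. Split $R=\hat A+R_{\rm low}+R_{\rm high}$ into its block diagonal part, its part in the low pairs, and the rest. By Lemma 4(iii), there is an even $X\in\mathcal M_{\sigma-3\delta}$ with
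$$[\mathcal N,X]=-R_{\rm low},\qquad\|X\|_{\sigma-3\delta}\le C\Gamma^3\eta .$$

Put $\Phi_+=\Phi(I+X)$ and $A_+=A+\hat A$. The new normal form is $\mathcal N+\hat T+\hat A$. Multiplying out, the new remainder is
$$P_+=(I+X)^{-1}\big([\hat T,X]+R_{\rm high}+RX-X\hat A\big).$$
By (5) and the truncation bound, $\|P_+\|_{\sigma-4\delta}\le C\Gamma^6\eta^2$.

Together with (14), this bounds the new error by $C\Gamma^6\eta^2\le C\eta^{13/8}\le\eta^{3/2}$. The distance between the two states is at most $C\Gamma^3\eta\le C\eta^{13/16}\le\eta^{3/4}$. ∎

## 6. Proof of the theorem

**Iteration.** Start from the initial state on $G_0=[b_*,b^*]$, and put
$$\eta_n=\varepsilon^{\frac34(\frac32)^n},\qquad\delta_n=2^{-n-4}\sigma_0,\qquad\sigma_{n+1}=\sigma_n-4\delta_n .$$
Then $\sigma_n\ge\sigma_0/2$. For small $\varepsilon$ we have $\eta_n^{1/80}\le\delta_n\le\sigma_n/8$ for all $n$, and $\sum_n\eta_n^{3/4}\le\sqrt\varepsilon$. So every state is admissible, and Proposition 5 can be applied indefinitely. We obtain decreasing compact sets $G_n$ and approximations $u_n=(y_n,c_n,\omega_n)$.

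For $b\in G_\infty=\bigcap G_n$, the $u_n$ converge at width $\sigma_0/2$ to a solution $u=(y,c,\omega)$ of $F=0$, $S=0$. At this value of $b$,
$$\|y-y^0-h^0\|^+_{\sigma_0/2}\le\varepsilon^{3/2},\qquad|\omega-\omega^0|\le\varepsilon^{1/2},\qquad|\omega-\omega_n|\le2\eta_n^{3/4}.\tag{15}$$
The curves (3) solve (2), and so bound a vortex patch.

**Measure.** Let $N_n$ and $\gamma_n$ be the parameters at step $n$. By Lemma 4, $G_n$ has at most $m_n$ components, where $m_0=1$ and $m_{n+1}=CN_n^{d+1}m_n$. Moreover
$$\operatorname{meas}(G_n\setminus G_{n+1})\le m_{n+1}\gamma_n^{1/q}.$$
Since $N_n\le C3^n\log(1/\varepsilon)$,
$$\log m_{n+1}\le C(n+1)^2\log\log(1/\varepsilon),\qquad\text{while}\qquad\log(1/\gamma_n)\ge C^{-1}(3/2)^n\log(1/\varepsilon).$$
For small $\varepsilon$ it follows that $m_{n+1}\le\gamma_n^{-1/(2q)}$ for all $n$. The total measure removed is therefore at most
$$\sum_n\gamma_n^{1/(2q)}\le\tfrac12\varepsilon^{1/C}.$$
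A compact set of positive measure contains Cantor sets of arbitrarily close measure. So we can choose $\mathcal C\subset G_\infty\cap(b_*,b^*)$ as required.

**Frequencies.** Fix $b\in\mathcal C$, and put $\omega^{\rm pe}=\omega+\Omega\vec\jmath$. Its estimate follows from (15). For $\ell\ne0$ and all large $n$, Lemma 4(i) for $T_3$ gives
$$|(\omega_n+\Omega\vec\jmath)\cdot\ell|\ge\eta_n^{1/20}/C .$$
Since $|\omega-\omega_n|\le2\eta_n^{3/4}$, we conclude that $\omega^{\rm pe}\cdot\ell\ne0$.

**Polar form.** Since $W\ge1$, (10) and (15) give $y=y^0+h^0+O(\varepsilon^{3/2})$ and $h^0=O(\varepsilon)$ in a complex strip of fixed width. Write $y_k=|y_k|e^{\mathrm i\beta_k}$ on $\mathbb T^d$. The function $\beta_k$ is real, odd, analytic and $O(\varepsilon)$ in that strip.

The map $\chi_k(\varphi)=\varphi+\beta_k(\varphi)\vec\jmath$ is therefore an odd analytic diffeomorphism of $\mathbb T^d$. Its inverse is $\mathrm{id}+O(\varepsilon)$ in a smaller fixed strip. The function
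$$V_k=\tfrac12(y_k\bar y_k-b_k^2)\circ\chi_k^{-1}$$
is real, even and analytic. By (10), $V=\rho^0+O(\varepsilon^{3/2})$ in a fixed strip.

The point $z_k(t,\theta)$ has polar angle $\vartheta=\theta+\beta_k(\varphi)$, and $\chi_k(\varphi)=\vartheta\vec\jmath-\omega t$. So the $k$-th curve is the polar graph
$$|z|^2=b_k^2+2V_k(\vartheta\vec\jmath-\omega t).$$
Writing the polar angle as $\theta-\Omega t$ gives the stated form of $D_t$, with
$$r(t,\theta)=V(\theta\vec\jmath-\omega^{\rm pe}t),\qquad\mathtt p(\varphi,\theta)=(V-\rho^0)(\theta\vec\jmath-\varphi).$$
The symmetries of $\mathtt p$ hold because $V-\rho^0$ is even and $\mathtt m$ divides every $j_i$. The Sobolev bounds follow from Cauchy's estimates.

**Zero mean.** The area enclosed by the $k$-th curve is
$$\pi\int_{\mathbb T}\operatorname{Re}(\bar y_kp_k)(\theta\vec\jmath-\omega^{\rm pe}t)\,d\theta .$$
It is constant in time because $\mathbf v$ is divergence free. Since $\omega^{\rm pe}$ is rationally independent, its time average is $\pi\langle\bar y_kp_k\rangle=\pi b_k^2$. In polar form the same area is $\pi b_k^2+2\pi\int_{\mathbb T}r_k\,d\theta$. Hence $r_k$ has zero mean. ∎
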